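# Large values and moments of the Riemann zeta-function: a short proof

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The size of the zeta-function on the critical line is often measured by
$$
M_k(T)=\int_0^T|\zeta(\tfrac12+it)|^{2k}\,dt,\qquad k>0 .
$$
These moments are expected to grow like $T(\log T)^{k^2}$, with leading constants predicted by Keating and Snaith [6]. On the Riemann Hypothesis (RH), Soundararajan [10] proved an upper bound of almost this size.

**Corollary.** *On RH, $M_k(T)\ll_{k,\epsilon}T(\log T)^{k^2+\epsilon}$ for all $k>0$ and $\epsilon>0$.*

He obtained it from a theorem bounding, in three ranges of $V$, the measure of
$$
\mathcal S(T,V)=\{t\in[T,2T]:\ \log|\zeta(\tfrac12+it)|\ge V\}.
$$
Our aim is to give a simpler proof of that theorem. Selberg's central limit theorem suggests that the level $\sqrt{r\log\log T}$ is exceeded with frequency roughly $e^{-r}$. We prove such an upper bound for every $r\ge3$, once the level is raised to
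$$
V_r=\sqrt{r\log\log T}+\frac{3r}{2\log r}.
$$
The three ranges then correspond to three values of $r$. Below, $\log_3T$ stands for $\log\log\log T$, and implied constants are absolute unless a subscript indicates otherwise.

**Theorem.** *Suppose that RH holds and that $T$ is large. Uniformly for real $r\ge3$,*
$$
\operatorname{meas}\mathcal S(T,V_r)\ll T\sqrt r\,e^{-r}. \tag{1}
$$
*In particular:*

*(a) for $10\sqrt{\log\log T}\le V\le\log\log T$,*
$$
\operatorname{meas}\mathcal S(T,V)\ll T\frac{V}{\sqrt{\log\log T}}\exp\Big(-\frac{V^2}{\log\log T}\Big(1-\frac4{\log_3T}\Big)\Big);
$$
*(b) for $\log\log T<V\le\frac12(\log\log T)\log_3T$,*
$$
\operatorname{meas}\mathcal S(T,V)\ll T\frac{V}{\sqrt{\log\log T}}\exp\Big(-\frac{V^2}{\log\log T}\Big(1-\frac{7V}{4(\log\log T)\log_3T}\Big)^2\Big);
$$
*(c) for $V>\frac12(\log\log T)\log_3T$,*
$$
\operatorname{meas}\mathcal S(T,V)\ll T\exp\big(-\tfrac17V\log V\big).
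$$

Parts (a)–(c) are the main theorem of [10], with $\frac17$ in (c) in place of the $\frac1{33}$ stated in the arXiv version. Later work has sharpened the estimates that matter for moments. Harper [5] removed the $\epsilon$ from the Corollary. For $V\sim k\log\log T$ with $k$ fixed, upper bounds of the right order were found by Arguin and Bailey [1] (unconditionally, for $0<k<2$) and by Arguin, Bailey and Roberts [2] (on RH, for all $k>0$). These arguments are longer, and require an analysis of the primes at many scales.

The proofs in [2], [5] and [10] all start from Soundararajan's majorant for $\log|\zeta(\frac12+it)|$ by a Dirichlet polynomial. To establish it, he moves off the critical line using the Hadamard product and applies an explicit formula for $\zeta'/\zeta$. He then chooses the shift so that the resulting sums over zeros have a favourable total sign. Chandee and Soundararajan [4] and Carneiro and Milinovich [3] obtained majorants from the Guinand–Weil formula and extremal functions of exponential type. We use the following variant.

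**Proposition.** *Suppose that RH holds and that $T$ is large. For $2\le x\le T$ put*
$$
D(t)=\sum_{2\le n\le x}\frac{\Lambda(n)}{n^{\frac12+it}\log n}\Big(1-\frac{\log n}{\log x}\Big)^2 .
$$
*Then, for all $t\in[T,2T]$,*
$$
\log|\zeta(\tfrac12+it)|\le\operatorname{Re}D(t)+\frac{\log T}{\log x}+O(1).
$$

The main simplification is that this needs only one contour shift and the fact that the zero-counting function $N(u)$ is non-decreasing. There is no explicit formula, no sum over zeros to be cancelled, and no extremal problem. The price is the coefficient $1$ of $\log T/\log x$, where [10] has $0.7456\ldots$ and [3] has $\log2$. This would matter for pointwise bounds on $\zeta(\frac12+it)$, but it costs nothing in the Theorem.

The passage to the Theorem is also shorter. We make a single choice of parameters for all $r$. We also dispense with two further inputs of [10]: Littlewood's bound, which limits the range of $V$, and the conditional estimate for $\sum_{p\le y}p^{-2it}\log p$, which removes the prime squares. RH is used only once, to ensure that $\log\zeta$ is holomorphic inside a rectangle.

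Several of the ideas are borrowed. The plan of majorizing $\log|\zeta|$, cutting the polynomial in two and taking a different moment of each piece is Soundararajan's, and our Lemma is a version of his Lemma 3. Prime squares are handled by moments in [5] as well. Integrating $\log\zeta$ against a kernel of Fejér type goes back to Selberg [9]; see Lemma 5 of Tsang [12]. Expressing $\log\zeta$ through the argument of $\zeta$, and controlling that argument by the monotonicity of $N(u)$, are classical devices from Chapter XIV of [11]. Najnudel [8] uses related averages to bound $\operatorname{Im}\log\zeta$. We have not found the present proof of the Proposition, or the formulation (1), in the literature.

Section 4 comments on Dirichlet $L$-functions. We close this section with the deduction of the Corollary.

*Proof of the Corollary.* Cut $[T,2T]$ according to the position of $\log|\zeta(\frac12+it)|$ among the levels $V_3<V_4<\cdots$. By (1),
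$$
\int_T^{2T}|\zeta(\tfrac12+it)|^{2k}dt\ll T\sum_{r\ge3}\sqrt r\,e^{2kV_r-r}.
$$
For $0<\delta<\frac12$ we have
$$
2k\sqrt{r\log\log T}\le(1-2\delta)r+\frac{k^2\log\log T}{1-2\delta},\qquad \frac{3kr}{\log r}\le\delta r+O_{k,\delta}(1).
$$
The sum is therefore $\ll_{k,\delta}(\log T)^{k^2/(1-2\delta)}$. Take $\delta$ small and add over dyadic intervals. ∎

## 2. Proof of the Proposition

As usual, $\log\zeta(\sigma+iu)$ is defined by continuous variation from $\sigma=+\infty$, and $S(u)=\frac1\pi\operatorname{Im}\log\zeta(\frac12+iu)$. We need two unconditional textbook facts, valid when $u\ge2$ is not the ordinate of a zero.

The first comes from the argument principle and Stirling's formula (see Theorem 14.1 of [7]). The number of zeros with ordinate in $(0,u]$ is
$$
N(u)=\frac{\theta(u)}\pi+1+S(u),\qquad\text{with}\qquad\theta'(u)=\frac12\log\frac u{2\pi}+O\Big(\frac1u\Big), \tag{2}
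$$
where $\theta(u)=\operatorname{Im}\log\Gamma(\frac14+\frac{iu}2)-\frac u2\log\pi$. The second is the crude bound
$$
\int_{1/2}^{3/2}|\log\zeta(\sigma+iu)|\,d\sigma\ll\log u, \tag{3}
$$
which is immediate from Theorems 9.2 and 9.6(B) of [11]. It serves only to discard the horizontal sides of a contour.

We also recall Fejér's kernel and its Fourier transform:
$$
F(v)=\Big(\frac{\sin(v/2)}{v/2}\Big)^2,\qquad\int_{-\infty}^\infty F(v)e^{iyv}\,dv=2\pi\max(1-|y|,0). \tag{4}
$$

By continuity it is enough to prove the Proposition when none of $t$, $t\pm T/2$ is an ordinate. Put $s=\frac12+it$ and
$$
K(w)=\frac{x^w-2+x^{-w}}{(w\log x)^2}.
$$
This function is entire and even, with $K(0)=1$ and $K(iv)=F(v\log x)\ge0$ for real $v$.

The integral $\frac1{\pi i}\int_{1-i\infty}^{1+i\infty}y^ww^{-3}\,dw$ equals $(\log y)^2$ for $y\ge1$ and vanishes for $0<y\le1$. Integrating the Dirichlet series of $\log\zeta$ term by term therefore gives
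$$
D(t)=\frac1{\pi i}\int_{1-i\infty}^{1+i\infty}\log\zeta(s+w)\,K(w)\,\frac{dw}w .
$$

On RH the integrand is holomorphic inside the rectangle with vertices $\pm iT/2$ and $1\pm iT/2$. We move the part of the contour with $|\operatorname{Im}w|\le T/2$ to the imaginary axis. Small semicircles carry it to the right of $w=0$ and of the finitely many zeros of $\zeta(s+w)$ there.

On the two horizontal sides and the two remaining half-lines we have $K(w)/w\ll x/|w|^3$. By (3), and since $\log\zeta$ is bounded on the line of real part $\frac32$, these four pieces contribute $O(x/T^2)$.

Now shrink the semicircles. Those at the zeros contribute nothing in the limit, because the singularities are logarithmic. The one at $w=0$ contributes $\log\zeta(s)$. On the imaginary axis we pair $w=iv$ with $w=-iv$. Taking real parts, we obtain
$$
\operatorname{Re}D(t)=\log|\zeta(s)|+\int_0^{T/2}\frac{S(t+v)-S(t-v)}{v}\,F(v\log x)\,dv+O(1). \tag{5}
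$$

We have $N(t+v)\ge N(t-v)$, and $\theta'\le\frac12\log T$ on $[T/2,5T/2]$. Hence (2) shows that, apart from finitely many $v$,
$$
\frac{S(t+v)-S(t-v)}v\ge-\frac{\theta(t+v)-\theta(t-v)}{\pi v}\ge-\frac{\log T}\pi .
$$
Since $F\ge0$, and $\int_0^\infty F(v\log x)\,dv=\pi/\log x$ by (4), the integral in (5) is at least $-\log T/\log x$. This proves the Proposition. ∎

## 3. Proof of the Theorem

Write $L=\log\log T$ and $\|f\|_q=\big(\frac1T\int_T^{2T}|f(t)|^q\,dt\big)^{1/q}$. Fejér's kernel also gives the mean value estimate that we need.

**Lemma.** *Let $j$ and $m$ be positive integers, and let $P(t)=\sum_pa(p)p^{-ijt}$, where $a(p)\in\mathbb C$ and $p$ runs over primes with $p^j\le T^{1/m}$. Then*
$$
\|P\|_{2m}^{2m}\le9\,m!\Big(\sum_p|a(p)|^2\Big)^m .
$$

*Proof.* We have $P(t)^m=\sum_{n\le T}b(n)n^{-it}$, where $b(n)$ is the sum of $a(p_1)\cdots a(p_m)$ over the ordered tuples with $(p_1\cdots p_m)^j=n$. Each $n$ has at most $m!$ such tuples, so Cauchy's inequality gives $\sum|b(n)|^2\le m!\,(\sum|a(p)|^2)^m$. The logarithms of distinct positive integers up to $T$ differ by at least $1/T$. Thus, by (4),
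$$
\int_{-\infty}^\infty|P(t)|^{2m}F(t/T)\,dt=2\pi T\sum_{n\le T}|b(n)|^2 .
$$
Finally, $F(t/T)\ge\sin^21>2\pi/9$ for $T\le t\le2T$. ∎

*Proof of (1).* As $V_r$ increases with $r\ge3$, we may take $r$ to be an integer. We may also suppose that $r$ exceeds a large absolute constant, since otherwise (1) is trivial. Set
$$
m=\Big\lceil\frac{5r}{4\log r}\Big\rceil,\qquad x=T^{1/m},\qquad z=T^{1/r}.
$$
If $x<2$, then $V_r\ge m>\log T/\log2$, and $\mathcal S(T,V_r)$ is empty by the trivial bound $\zeta(\frac12+it)\ll t$. So let $x\ge2$. Mertens' estimate gives, whether or not $z\ge2$,
$$
\sum_{p\le z}\frac1p\le L,\qquad\sum_{z<p\le x}\frac1p\le\log\frac rm+O(1)\ll\log r. \tag{6}
$$

Write $D=D_1+D_2$, where $D_1$ consists of the terms in which $n$ is a prime not exceeding $z$. The Lemma and (6) give $\|D_1\|_{2r}^{2r}\le9\,r!\,L^r$. By Markov's inequality and Stirling's formula,
$$
\operatorname{meas}\{t\in[T,2T]:|D_1(t)|\ge\sqrt{rL}\}\le9T\frac{r!}{r^r}\ll T\sqrt r\,e^{-r}. \tag{7}
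$$

In $D_2$, group the terms $n=p^j$ according to $j$. The sum of the squares of the coefficients is $\ll\log r$ for $j=1$, by (6). For $j\ge2$ it is at most $\sum_pp^{-j}\ll2^{-j}$. The triangle inequality and the Lemma, with $m!\le m^m$, yield
$$
\|D_2\|_{2m}\ll\sqrt m\Big(\sqrt{\log r}+\sum_{j\ge2}2^{-j/2}\Big)\ll\sqrt r .
$$
Thus $\|D_2\|_{2m}\le C\sqrt r$ for an absolute constant $C$, and Markov's inequality gives
$$
\operatorname{meas}\{t\in[T,2T]:|D_2(t)|\ge Cr^{9/10}\}\le Tr^{-4m/5}\le Te^{-r}. \tag{8}
$$

For $t\in[T,2T]$ outside the sets in (7) and (8), the Proposition shows that
$$
\log|\zeta(\tfrac12+it)|\le\sqrt{rL}+Cr^{9/10}+\frac{5r}{4\log r}+O(1)<V_r,
$$
because $r$ is large. This proves (1). ∎

*Proof of (a), (b) and (c).* Put $\ell=\log L=\log_3T$. In each case we name an $r\ge3$ with $V_r\le V$, so that $\operatorname{meas}\mathcal S(T,V)\ll T\sqrt r\,e^{-r}$ by (1).

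(a) Take $r=\frac{V^2}L\big(1-\frac4\ell\big)$. Then $50\le r\le L$ and $\sqrt{rL}\le V-2V/\ell$. Since $\sqrt u/\log u$ increases for $u\ge e^2$, we have $r/\log r\le\sqrt{rL}/\ell\le V/\ell$. Hence $V_r\le V$.

(b) Take $r=\frac{V^2}L\big(1-\frac{7V}{4L\ell}\big)^2$. The bracket lies in $[\frac18,1]$, so $L/64\le r\le V^2/L$, and $\log r\ge\frac67\ell$ for large $T$. Hence
$$
V_r\le V-\frac{7V^2}{4L\ell}+\frac32\cdot\frac76\cdot\frac{V^2}{L\ell}=V .
$$

(c) Take $r=\frac16V\log V$, so that $r\ge V$. For large $T$ the condition $V>\frac12L\ell$ implies $L\le3V/\log V$. Hence $V_r\le V/\sqrt2+V/4<V$.

In (a) and (b) we have $\sqrt r\le V/\sqrt L$, and in (c) we have $\sqrt r\,e^{-r}\ll e^{-6r/7}$. These are the stated bounds, and the Theorem is proved. ∎

## 4. Dirichlet $L$-functions

We outline the changes needed for primitive characters $\chi$ to a large modulus $q$, assuming RH for $L(s,\chi)$. Nothing above depends on this section.

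There is now no pole to avoid, so the height of the rectangle in §2 may tend to infinity. Let $S(v,\chi)=\frac1\pi\arg L(\frac12+iv,\chi)$. Monotonicity of the zero count gives
$$
S(v,\chi)-S(-v,\chi)\ge-\frac v\pi\big(\log q+O(\log(v+2))\big)\qquad(v>0).
$$
The analogue of (5) then yields, for every $x\ge2$,
$$
\log|L(\tfrac12,\chi)|\le\operatorname{Re}\sum_{2\le n\le x}\frac{\Lambda(n)\chi(n)}{\sqrt n\log n}\Big(1-\frac{\log n}{\log x}\Big)^2+\frac{\log q+O(1)}{\log x}.
$$
In §3 one replaces $T$ by $q$, and uses orthogonality of characters in place of (4). The outcome is that $\log|L(\frac12,\chi)|\ge\sqrt{r\log\log q}+3r/(2\log r)$ for at most $O(\varphi(q)\sqrt r\,e^{-r})$ primitive characters modulo $q$.
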